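# How badly must factorization fail for the mixed condensates of dimension seven?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact lower bounds on the dimension-seven mixed condensates from the positivity of the Euclidean measure. The condensate $\langle\bar q(g\sigma G)^2q\rangle$ exceeds its factorized value by at least the factor $3m_0^4/\langle g^2G^2\rangle$, which is 4.05 for the standard parameters. This factor is optimal. The earlier bound on the violation, $2.5$–$3.4$, rests on unproved dynamical assumptions and concerns one combination of operators. For that combination we obtain 1.80 in general and 2.70 for any mixture of isolated instantons and Abelian fields. We also show that positivity and the Dirac equation cannot give 2.5. Finally, an exact inequality for a heavy-light correlator sharpens the general bound without truncating the operator expansion.

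## 1. Formulation of the problem

QCD sum rules [1] describe the vacuum through its condensates. We work in Euclidean space, with Hermitian matrices $\gamma_\mu$ and $\sigma_{\mu\nu}=[\gamma_\mu,\gamma_\nu]/2i$, and write

$$G_{\mu\nu}=gG^a_{\mu\nu}t^a,\qquad G^2=G_{\mu\nu}G_{\mu\nu},\qquad S=\sigma_{\mu\nu}G_{\mu\nu},\qquad [X]=\frac{\langle\bar qXq\rangle}{\langle\bar qq\rangle}.$$

The standard values of the lowest condensates are [1,2]

$$\langle\bar qq\rangle=-(0.25\ {\rm GeV})^3,\qquad {\cal G}\equiv\langle g^2G^a_{\mu\nu}G^a_{\mu\nu}\rangle=4\pi^2\cdot0.012\ {\rm GeV}^4,\qquad m_0^2\equiv[S]=0.8\ {\rm GeV}^2. \tag{1}$$

Higher condensates are usually factorized. This means replacing $[X]$ by $[X]_f=\langle{\rm tr}X\rangle/4N_c$, where the trace runs over color and spin. At dimension seven the error is measured by

$$K_\sigma=\frac{[S^2]}{[S^2]_f},\qquad K=\frac{[O]}{[O]_f},\qquad O=G^2+\tfrac14S^2 . \tag{2}$$

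For three colors, $[S^2]_f={\cal G}/3$ and $[O]_f={\cal G}/4$.

Zhitnitsky [3] introduced $K$ and argued from heavy-light sum rules that $K>2.5$–$3.4$. His argument truncates the operator expansion at a chosen Borel mass. It assumes the sign of the nonperturbative part of a strange–nonstrange splitting, and that flavor breaking does not grow when a second gluon field is inserted.

In later work [4] he saturated a correlator by the pion and obtained the estimate $[S^2]\simeq m_0^4$, that is, $K_\sigma\simeq\kappa$ with

$$\kappa\equiv\frac{N_c\,m_0^4}{\cal G}. \tag{3}$$

He took $K\simeq3$–$4$ as a common factor for all these operators. The values (1) give $\kappa=4.05$.

The dimension-seven operators are classified in [5]. They have been computed in the instanton model [6,7] and estimated by a self-consistent factorization [8], with conflicting results. Plain factorization is still in use, for instance in [9]. We know of no bound on these condensates that is free of dynamical assumptions.

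Here we derive such bounds. The main result is

$$K_\sigma\ \ge\ \kappa,\qquad K\ \ge\ \tfrac49\,\kappa , \tag{4}$$

for any quark mass and any number of colors. With the inputs of [3], factorization therefore fails at dimension seven by at least a factor 4.05, rather than 2.5–3.4. The expression (3) is due to [4]. What is new is that it is the exact minimum of $K_\sigma$. As an equality it can fail badly: for instantons it is off by $12/5$.

For the particular combination $O$, our general bound 1.80 falls short of the conditional value 2.5 of [3]. We show by an example that positivity and the Dirac equation cannot reach 2.5. We also give explicit conditions under which $K\ge2.70$ or $K\ge4.05$.

The tools are the positive measure familiar from QCD mass inequalities [10] and the Banks–Casher representation [11]. The algebra is similar in spirit to the heavy-quark inequality $\mu_\pi^2\ge\mu_G^2$ [12]. Section 2 explains the method on a simple example. Section 3 proves (4) and studies its optimality. Section 4 treats the heavy-light system.

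## 2. The method

Let $P_\mu=-i\partial_\mu-A_\mu$, so that $[P_\mu,P_\nu]=iG_{\mu\nu}$. With $\hat P=\gamma_\mu P_\mu$ we have

$$D\equiv\hat P^2=P^2-\tfrac12S\ \ge0,\qquad \frac1{m+i\hat P}=\frac{m-i\hat P}{m^2+D}. \tag{5}$$

At $\theta=0$ and positive quark masses, integrating out the quarks leaves a positive measure on gauge fields [10]. We denote the average over it by $\langle\cdots\rangle_A$.

We regulate composite operators by replacing $q\to{\cal K}q$ and $\bar q\to\bar q{\cal K}^\dagger$. Here ${\cal K}$ is any gauge-covariant smoothing operator that commutes with $\gamma_5$. The field $G_{\mu\nu}$ in the operators may be smoothed too, provided it stays Hermitian.

Let $X$ be a color-spin matrix that commutes with $\gamma_5$. The term with $\hat P$ in the numerator of (5) anticommutes with $\gamma_5$, so it drops out of the trace. This leaves

$$-\langle\bar qXq\rangle=\langle{\rm tr}\,X(x)\rho(x,x)\rangle_A,\qquad \rho={\cal K}\,\frac{m}{m^2+D}\,{\cal K}^\dagger\ \ge0 . \tag{6}$$

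Both the measure and the matrix $\rho(x,x)$ are non-negative. Hence $[X^\dagger X]\ge0$. Applying this to $X-[X]$ gives

$$[X^2]\ge[X]^2\qquad\text{for Hermitian }X. \tag{7}$$

The quark gradient flow [13] is a regularization of this kind. At positive flow time the operators need only a multiplicative renormalization of the quark field, which cancels in $[X]$. The inequalities therefore survive the continuum limit at fixed flow time.

Subtracting perturbative power terms need not preserve positivity. Whenever we insert the numbers (1), we read them as averages over long-wave vacuum fields with a common cutoff, as vacuum models do. This reading is needed for the numerical values but not for the inequalities. We use the same central values as [3]. An error of $\pm0.2\ {\rm GeV}^2$ in $m_0^2$ would move $\kappa$ between 2.3 and 6.3.

As a first example, take two flavors $u,d$ of equal mass and the real field $j^a_{\mu\nu}={\rm tr}\,\sigma_{\mu\nu}t^a\rho(x,x)$. Equation (6) gives

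$$\langle gG^a_{\mu\nu}\,j^a_{\mu\nu}\rangle_A=m_0^2\,|\langle\bar qq\rangle| .$$

The flavor-mixed tensor four-quark condensate has a single Wick contraction, equal to $\langle j^a_{\mu\nu}j^a_{\mu\nu}\rangle_A$. The Schwarz inequality then yields

$$\langle\bar u\sigma_{\mu\nu}t^au\;\bar d\sigma_{\mu\nu}t^ad\rangle\ \ge\ \frac{m_0^4}{\cal G}\,\langle\bar qq\rangle^2=1.35\,\langle\bar qq\rangle^2 . \tag{8}$$

Factorization sets the left side to zero.

## 3. Condensates of dimension seven

### The inequalities

Put $G_{ij}=\epsilon_{ijk}B_k$, $G_{k4}=E_k$ and $\sigma_{ij}=\epsilon_{ijk}\Sigma_k$. Fix the sign of $\gamma_5$ by $\sigma_{k4}=\gamma_5\Sigma_k$. The $\Sigma_k$ obey the Pauli algebra and commute with $\gamma_5$. Define

$$F_k=B_k+\gamma_5E_k,\qquad H_k=B_k-\gamma_5E_k,\qquad L=\Sigma_kF_k,\qquad N_k=F_k-\tfrac13\Sigma_kL .$$

Thus $F$ is the half of the field that couples to the spin of a quark of given chirality, and $H$ is the other half. Using $\Sigma_k\Sigma_k=3$, we find

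$$S=2L,\qquad G^2=F^2+H^2,\qquad N^\dagger N\equiv N_k^\dagger N_k=F^2-\tfrac13L^2 . \tag{9}$$

The operator $O$ is therefore a sum of squares:

$$O=L^2+F^2+H^2=\tfrac43L^2+N^\dagger N+H^2 . \tag{10}$$

With $\varphi={\cal G}/4N_c$, the factorized values are

$$[L^2]_f=[F^2]_f=[H^2]_f=\varphi,\qquad [N^\dagger N]_f=\tfrac23\varphi,\qquad [O]_f=3\varphi .$$

Also $\kappa=[L]^2/\varphi$. Let $K_N$ and $K_H$ be the ratios of $[N^\dagger N]$ and $[H^2]$ to their factorized values. Positivity and (10) give

$$\boxed{K_\sigma\ge\kappa,\qquad K_N\ge0,\qquad K_H\ge0,\qquad K=\tfrac49K_\sigma+\tfrac29K_N+\tfrac13K_H .} \tag{11}$$

This proves (4).

The basis of [5] contains three condensates quadratic in the field strength. These are $Q^7_1$, $Q^7_2$ and $Q^7_3$, with Dirac structures $1$, $\gamma_5$ and $\sigma_{\mu\nu}$. For $q_i=Q_i^7/\langle\bar qq\rangle$ one has

$$q_1=[F^2+H^2],\qquad q_2=[H^2-F^2],\qquad q_3=[F^2-L^2].$$

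In this basis (11) reads

$$q_1-q_2-2q_3\ge\tfrac12m_0^4,\qquad q_1-q_2+q_3\ge0,\qquad q_1+q_2\ge0 . \tag{12}$$

Positivity alone imposes nothing further on these three condensates. To see this, let $\tau_k$ be Pauli matrices acting on two of the colors. Let $\epsilon$ be the color-spin singlet with $\gamma_5=1$, so that $(\tau_k+\Sigma_k)\epsilon=0$. Take $\rho\propto\epsilon\epsilon^\dagger$, $F_k=-f_k\tau_k$ (no sum) and $H_k=h\,\delta_{k3}\tau_3$. In this state

$$L=3\bar f,\qquad N^\dagger N=\sum_k(f_k-\bar f)^2,\qquad H^2=h^2,\qquad \bar f=\tfrac13\sum_kf_k .$$

These three quantities can be chosen independently. Letting $3\bar f$ fluctuate about $m_0^2/2$ produces every point of the region (11). The gluon condensate is fixed separately, by the volume fraction these fields occupy and by the fields where $\rho=0$.

### The Dirac equation

In the chiral limit the condensate is carried by near-zero modes, and one may ask whether $\hat P\psi=0$ improves (4). We test this by taking $\rho=\psi\psi^\dagger$ for explicit zero modes. The relevant ratios are

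$$\frac{K_\sigma}\kappa=\frac{[L^2]}{[L]^2},\qquad \frac K\kappa=\frac{[O]}{3[L]^2}.$$

We use the color matrices $T_{ij}=\epsilon_{ijk}\tau_k$ and $T_{k4}=-T_{4k}=\tau_k$, which satisfy $T_{\mu\nu}\epsilon=-\sigma_{\mu\nu}\epsilon$.

*(a) A constant self-dual field* [14]. Take $B_3=E_3=b\tau_3$ with $b>0$. The lowest Landau level has $P^2=2b$. By (5), its states with $\gamma_5=1$ and $\Sigma_3\tau_3=1$ are zero modes. On them $L=2b$, $F^2=L^2$ and $H=0$. Hence $K_\sigma=\kappa$, and the first bound in (4) is optimal for every $N_c\ge2$.

*(b) A constant potential.* The $8\times8$ matrix $\frac14(3\delta_{\mu\nu}-iT_{\mu\nu})$ is a copy of the projector $\delta_{\mu\nu}-\frac14\gamma_\mu\gamma_\nu$ on chiral vector-spinors, and it has rank six. It therefore equals $b_\mu^\dagger b_\nu$ for some $6\times2$ matrices $b_\mu$. For eight colors set

$$A_\mu=\begin{pmatrix}0&b_\mu^\dagger\\ b_\mu&0\end{pmatrix}.$$

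On constant spinors in the first two colors, $P^2=3$ and $G_{\mu\nu}=-\frac12T_{\mu\nu}$. Then $L\epsilon=3\epsilon$, so $D\epsilon=0$. Moreover $N_k\epsilon=H_k\epsilon=0$. Both bounds in (4) are attained for $N_c\ge8$.

*(c) Localized fields.* Consider the ansatz [15]

$$A_\mu=-\tfrac12T_{\mu\nu}\partial_\nu w,\qquad \psi=e^{3w/2}\epsilon .$$

Since $\gamma_\mu\sigma_{\mu\nu}=-3i\gamma_\nu$, we have $\hat P\psi=0$ for any function $w$. The field strength is

$$G_{\mu\nu}=\tfrac12(T_{\mu\lambda}C_{\lambda\nu}-T_{\nu\lambda}C_{\lambda\mu}),\qquad C_{\mu\nu}=\partial_\mu\partial_\nu w-\partial_\mu w\,\partial_\nu w+\tfrac12\delta_{\mu\nu}(\partial w)^2 .$$

Diagonalizing $C$ shows that its trace determines $F$ and its traceless part $C^\circ$ determines $H$. Acting on $\psi$,

$$L=-\tfrac32\,C_{\mu\mu},\qquad N_k=0,\qquad H^2=C^\circ_{\mu\nu}C^\circ_{\mu\nu}. \tag{13}$$

For the instanton, $w=-\ln(1+x^2)$. Then $L=12/(1+x^2)^2$ and $H=0$, and the weight is $(1+x^2)^{-3}$. This gives $[L]=2$ and $[L^2]=48/5$, in agreement with [6].

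For a Gaussian lump, $w=-x^2/2$. Then $L=\frac32(4-x^2)$ and $H^2=\frac34x^4$. With the weight $e^{-3x^2/2}$, the averages of $x^2$ and $x^4$ are $4/3$ and $8/3$. Therefore

$$[L]=4,\qquad [L^2]=18,\qquad [H^2]=2,\qquad [O]=26 .$$

This field grows at infinity. The choice $e^w=e^{-x^2/2}+\varepsilon/(1+x^2)$ makes the action finite, and the averages tend to the values above as $\varepsilon\to0$, by dominated convergence.

| Field | $K_\sigma/\kappa$ | $K/\kappa$ | $K$ for the values (1) |
|---|---|---|---|
| constant potential, $N_c\ge8$ | $1$ | $4/9$ | – |
| Gaussian lump | $9/8$ | $13/24$ | 2.20 |
| constant self-dual field | $1$ | $2/3$ | 2.70 |
| instanton | $12/5$ | $16/15$ | 4.32 |

A dilute gas of Gaussian lumps and their mirror images can reproduce all of (1). The size fixes $m_0^2$, the density fixes ${\cal G}$, and the weight of the modes fixes $\langle\bar qq\rangle$. For three colors, the best bound on $K$ obtainable from positivity, the Dirac equation and (1) thus lies between 1.80 and 2.20. The statement $K>2.5$ needs further dynamical input.

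### Conditions for a stronger bound on $K$

By (10), $[O]=2[L^2]+[H^2]+q_3$. For three colors this gives

$$K\ \ge\ \tfrac23\kappa+\frac{4q_3}{\cal G}. \tag{14}$$

The operator $F^2-L^2=-\frac i2\epsilon_{ijk}\Sigma_k(F_iF_j-F_jF_i)$ contains only color commutators. So $[O]\ge2[L]^2$ wherever the field strengths commute, as they do in Abelian domain, monopole and vortex fields. The same inequality holds for the zero mode of an isolated instanton of any size, where $[O]=\frac{16}5[L]^2$.

The inequality also survives mixing. If components $a$ contribute fractions $p_a$ of the quark condensate, then

$$[O]=\sum_ap_a[O]_a\ \ge\ 2\sum_ap_a[L]_a^2\ \ge\ 2[L]^2 .$$

Every mixture of Abelian regions and isolated-instanton zero modes therefore obeys

$$K\ \ge\ \tfrac23\kappa=2.70 , \tag{15}$$

whatever the distribution of sizes and field strengths. Example (a) shows that this is optimal.

If one instead assumes, as in [4], that $[G^2]$ and $[S^2]$ share one enhancement factor, then $K=K_\sigma\ge4.05$.

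## 4. Heavy-light quark system

A heavy-light correlator can supply the missing dynamical input. Let $Q$ be a valence quark of arbitrary mass $M>0$, and define

$$R(M)=\frac{M}{12\langle\bar qq\rangle}\int d^4x\,\big\langle\,\bar q\sigma_{\mu\nu}Q(x)\ \bar Q\sigma_{\mu\nu}q(0)\,\big\rangle . \tag{16}$$

In this section the gauge fields are smooth, and the same fields enter $D$ and the operators. For the light quark we take ${\cal K}=\theta(\mu^2-D)$. The notation $[X]=\langle{\rm Tr}X\rho\rangle_A/\langle{\rm Tr}\rho\rangle_A$ then extends to nonlocal $X$ and remains positive. We send $m\to0$ after the infinite-volume limit, with $\langle\bar qq\rangle\ne0$ and a bounded density $\nu$ of modes below $\mu$.

The part of the heavy propagator that anticommutes with $\gamma_5$ is a combination of $\gamma_\alpha$ and $\gamma_\alpha\gamma_5$. It drops out of (16) because $\sigma_{\mu\nu}\gamma_\alpha\sigma_{\mu\nu}=0$. The remaining part commutes with $\gamma_5$ and selects $\rho$ from the light propagator. For any $Y$ commuting with $\gamma_5$ we have $\sigma_{\mu\nu}Y\sigma_{\mu\nu}=4\Sigma_kY\Sigma_k$. Hence

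$$R(M)=\frac13\Big[\Sigma_k\frac{M^2}{M^2+D}\Sigma_k\Big]=\int_0^\infty\frac{M^2}{M^2+t}\,dp(t), \tag{17}$$

where $dp$ is a probability measure, by the spectral theorem for $D$.

Let $t_n$ be the moments of $dp$. Since $D=P^2-L$,

$$D\Sigma_k=\Sigma_kD+Z_k,\qquad Z_k=\Sigma_kL-L\Sigma_k .$$

The identity $\Sigma_k\Sigma_j\Sigma_k=-\Sigma_j$ gives $\Sigma_kL\Sigma_k=-L$ and $\Sigma_kL^2\Sigma_k=4F^2-L^2$. It follows that

$$\Sigma_kZ_k=4L,\qquad Z_k^\dagger Z_k=4(L^2+F^2)=4(O-H^2). \tag{18}$$

Each mode contributes at most $m\mu^2$ to ${\rm Tr}D^2\rho$. Thus $[D^2]\le m\mu^2\nu/|\langle\bar qq\rangle|$, which tends to zero. We may assume that $[O]$ stays finite, since otherwise there is nothing to prove. By the Schwarz inequality, the term $\Sigma_kD$ then does not contribute to $t_1$ or $t_2$ in the chiral limit, and

$$t_1=\tfrac23m_0^2,\qquad t_2=\tfrac43[O-H^2],\qquad K-\tfrac13K_H=\tfrac49\kappa\,\frac{t_2}{t_1^2}. \tag{19}$$

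A second use of the Schwarz inequality gives

$$t_1^2\le\int\frac{t\,dp}{M^2+t}\ \int t\,(M^2+t)\,dp=(1-R)(M^2t_1+t_2).$$

Combining this with (19), we obtain for every $M$

$$\boxed{K\ \ge\ \tfrac49\kappa\;h(M),\qquad h(M)=\frac1{1-R(M)}-\frac{3M^2}{2m_0^2}.} \tag{20}$$

No higher power correction has been dropped, and no model of the continuum is involved. The function $h$ has three useful properties.

First, Jensen's inequality gives $R\ge M^2/(M^2+t_1)$, that is, $h\ge1$. So (20) is never weaker than (4), and it is strictly stronger unless $dp$ is concentrated at one point.

Second, $h$ does not decrease with $M$. Let a bar denote the average with the probability measure $t\,dp/t_1$, and put $y=M^2+t$. Then

$$t_1h=\frac1{\overline{y^{-1}}}-M^2,\qquad t_1\frac{dh}{dM^2}=\frac{\overline{y^{-2}}}{\big(\overline{y^{-1}}\big)^2}-1\ \ge0 .$$

Third, $h$ converges as $M\to\infty$. Average the identity

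$$\frac1y=\frac1{\bar y}-\frac{y-\bar y}{\bar y^2}+\frac{(y-\bar y)^2}{y\,\bar y^2},$$

and use $y\ge M^2$ and $\overline{(y-\bar y)^2}\le t_3/t_1$. This gives

$$0\le\frac{t_2}{t_1^2}-h(M)\le\frac{t_3}{t_1^2M^2}.$$

If $t_3$ stays bounded in the chiral limit, the right side of (20) therefore rises to $K-\frac13K_H$. For zero modes of self-dual or anti-self-dual fields $K_H=0$, and the limit is $K$ itself.

The claim of [3] can thus be established by computing a single two-point function. At $M=0.6$ GeV, for example, $R$ is always at least 0.40. A value $R\ge0.52$ would imply $K>2.5$, and $R\ge0.62$ would imply $K>3.4$. We have not evaluated $R$ in QCD.

## 5. Conclusion

The large mixed condensate $m_0^2$ by itself forces factorization to fail at dimension seven. We close with some consequences.

- The factor $\kappa=4.05$ is the smallest possible enhancement of $\langle\bar q(g\sigma G)^2q\rangle$. By Jensen's inequality, the relations $[S^n]\simeq m_0^{2n}$ proposed in [4] are likewise exact lower bounds for all even $n$.

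- A large violation does not by itself indicate a granular vacuum. The homogeneous field (a) already gives $K_\sigma=\kappa$ and $K=\frac23\kappa$. Fluctuations of the field seen by the quarks are measured instead by $K_\sigma/\kappa-1$, the relative variance of $S$.

- The estimate $R_d\simeq-R_1$ of [8] is incompatible with positivity. There $R_1={\cal G}\langle\bar qq\rangle/24$, the quantity $R_d$ is the $d^{abc}$ condensate, and $Q_1^7=4R_1+6R_d$. Equations (7) and (9) give $[G^2]\ge m_0^4/12$, and hence $R_d/R_1\ge\kappa/9-2/3=-0.22$.

- The term $-x^4\langle\bar qq\rangle{\cal G}/27648$ used in the light-quark propagator [9] is also incompatible with positivity. The scalar part of the propagator is $-\frac1{12}\langle\bar qq\rangle[e^{ix\cdot P}]$, so this term corresponds to $[P_4^4]={\cal G}/96$. In the chiral limit, (7) requires $[P_4^4]\ge[P_4^2]^2=m_0^4/64$, which is larger by the factor $\kappa/2\simeq2$.

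Whether $K$ exceeds 2.5 in QCD remains open. Equation (20) gives a way to establish it without the assumptions of [3].
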